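# Mitoma's criterion for the M1 topology without moduli of continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ledger proved that M1 compactness and M1 tightness of càdlàg paths in the dual of a countably Hilbertian nuclear space can be checked one test function at a time. We give a short proof from the definition of the topology. It has two steps. Averaging the time changes of the scalar projections gives a single time change that works for all of them. Testing against one Gaussian random test function gives compact containment. No modulus of continuity and no earlier compactness or tightness criterion for càdlàg paths is used.

## 1. The theorem

Let $E$ be a countably Hilbertian nuclear space, for example the Schwartz space. Thus $E$ is a real Fréchet space whose topology is given by Hilbertian norms $\|\cdot\|_0\le\|\cdot\|_1\le\cdots$ with separable completions $E_n$. For each $n$ there is $p(n)>n$ such that $E_{p(n)}\hookrightarrow E_n$ is Hilbert–Schmidt.

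The dual $E'$ carries the strong topology, given by the seminorms $q_B(f)=\sup_{\phi\in B}|f(\phi)|$ for bounded $B\subset E$. For $f\in E'$ put
$$\|f\|_{-n}=\sup\{|f(\phi)|:\phi\in E,\ \|\phi\|_n\le1\}\in[0,\infty].$$
Then $E_{-n}=\{f:\|f\|_{-n}<\infty\}$ is a Hilbert space with dual $E_n$. The space $E$ is separable, and we **fix a dense sequence $(\phi_k)_{k\ge1}$ in $E$**.

For $X=\mathbb R$, $E_{-p}$ or $E'$, let $D_X$ be the set of càdlàg paths $x:[0,T]\to X$, with $x_{0-}=x_0$. The *graph* of $x$ is $\{(z,t):z\in[x_{t-},x_t]\}$. It is ordered first by $t$ and then along the segment from $x_{t-}$ to $x_t$. A *representation* of $x$ is a continuous nondecreasing map $\lambda=(u,r)$ from $[0,1]$ onto the graph. The set of representations is $\Lambda(x)$. For a continuous seminorm $q$ on $X$, put
$$\|(u,r)\|=\sup_s\max\{q(u(s)),|r(s)|\},\qquad d_q(x,y)=\inf_{\lambda\in\Lambda(x),\,\lambda'\in\Lambda(y)}\|\lambda-\lambda'\|.$$
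The *M1 topology* on $D_{\mathbb R}$ or $D_{E_{-p}}$ is given by $d_q$ with $q$ the norm. On $D_{E'}$ it is given by all the $d_{q_B}$. We write $\pi^\phi x=x(\phi)=(x_t(\phi))_{t\le T}$.

**Theorem** (Ledger [6, Theorems 3.1–3.3]).

**(A)** *For $A\subset D_{E'}$ the following are equivalent:*

- *(i) $A$ is relatively compact in $D_{E'}$;*
- *(ii) $\pi^\phi(A)$ is relatively compact in $D_{\mathbb R}$ for every $\phi\in E$;*
- *(iii) for some $p$, $A$ is a relatively compact subset of $D_{E_{-p}}$.*

**(B)** *A family $\mathcal M$ of Borel probability measures on $D_{E'}$ is tight if and only if $\{\mu\circ(\pi^\phi)^{-1}:\mu\in\mathcal M\}$ is tight on $D_{\mathbb R}$ for every $\phi\in E$. A tight family is relatively compact, and relatively sequentially compact, for weak convergence.*

**(C)** *Let $(\mu_n)$ be tight, let $\mu$ be a Borel probability measure on $D_{E'}$, and put $\operatorname{cont}(\mu)=\{t:\mu(x_{t-}=x_t)=1\}$. Suppose that the law of $(x_{t_1}(\psi_1),\dots,x_{t_l}(\psi_l))$ under $\mu_n$ converges to its law under $\mu$ for all $l$, all $\psi_i\in E$ and all $t_i\in\operatorname{cont}(\mu)\cup\{T\}$. Then $\mu_n\to\mu$ weakly.*

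Part (B) is the tightness theorem of [6], stated for arbitrary families. Parts (A) and (C) each contain a necessary correction to the wording in [6].

- Part (A) is printed there with "compact" throughout, and then (ii)⇒(i) is false. Take independent $f_1,f_2\in E'$ and the constant paths $af_1+bf_2$ with $0<a^2+b^2\le1$. This set is not closed, but all its projections are compact. For "compact", we prove (i)⇔(iii)⇒(ii) as printed, and (ii)⇒(i) for closed $A$.
- Part (C) is printed without "$\cup\{T\}$", which matters only if $\mu$ charges jumps at $T$. A counterexample to that version is $\mu_n=\delta_0$ and $\mu=\delta_{f\mathbf 1_{\{T\}}}$ with $f\ne0$.

## 2. Earlier work and what is new

For Skorokhod's J1 topology the theorem is due to Mitoma [7], with extensions by Jakubowski [3] and Fonseca-Mora [1]. For M1, Whitt [12, Theorem 12.7.2] characterises convergence in $\mathbb R^d$ by linear projections, and Pavlyukevich and Riedle [8] compare M1 topologies for Hilbert-valued paths. Szymanski and Wunderlich [11] recently gave a stopping-time criterion for M1 tightness in finite dimensions.

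The only proof of the theorem above that I know is Ledger's. It has four components.

1. It estimates the M1 modulus of continuity in $E_{-p}$ by finitely many scalar moduli. This uses a basis truncation and a covering lemma, with a further estimate for the endpoints [6, Lemmas 3.4, 3.5, Corollary 3.6].
2. It quotes the modulus characterisation of M1 compactness [12, Theorem 12.12.2], using necessity for real paths and sufficiency for Hilbert-valued paths. That theorem is stated for $\mathbb R^d$. A version for general ranges is proved by Freeman and Swart [2].
3. It quotes Mitoma's compact containment argument from the proofs of [4, Theorems 2.4.4, 2.5.1]. That argument combines Baire category with Gaussian integration of characteristic functionals.
4. It quotes the theory of Radon measures on completely regular spaces [9].

What is new here is the proof. Components 1 and 2 are both replaced by one application of Arzelà–Ascoli to Lipschitz maps of $[0,1]$ (Proposition 3). Component 3 is replaced by one application of Fubini's theorem to a random series (Lemma 4). Component 4 reduces to a few lines. All these steps are proved below.

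The underlying devices have precedents. Lemma 1 is standard; compare [12, §12.3]. Making increasing functions Lipschitz by using their sum as the parameter is the classical arc-length trick, and related time changes appear in Kurtz [5]. Lemma 4 combines the Gaussian averaging behind Minlos' theorem and [7] with the gliding-hump proof of uniform boundedness (see [10]). The overall scheme, compact containment plus countably many projections, is that of [3, 7].

The only facts about path spaces that we quote are these textbook properties of real paths [12, Chapters 11–12]:

- **(S1)** $D_{\mathbb R}$ is a separable metric space whose Borel σ-field is generated by the evaluations $y\mapsto y_t$.
- **(S2)** The map $y\mapsto y_t$ is continuous at $y$ if $t=T$ or $y_{t-}=y_t$. A real càdlàg process has at most countably many fixed times of discontinuity.

Property (S2) is needed only for part (C).

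## 3. Representations

We start with three immediate consequences of the definitions.

- A continuous linear map sends representations of a path to representations of its image. In particular, if $\lambda=(u,r)\in\Lambda(x)$, then $\lambda^\phi:=(u(\phi),r)\in\Lambda(x(\phi))$. Hence the maps $\pi^\phi$ and the inclusions $D_{E_{-p}}\to D_{E'}$ are continuous.
- If $\lambda\in\Lambda(x)$ and $g$ is a nondecreasing surjection of $[0,1]$, then $g$ is continuous and $\lambda\circ g\in\Lambda(x)$.
- On $D_{\mathbb R}$ the map $y\mapsto\sup_t|y_t|$ is 1-Lipschitz, because it equals $\sup_s|u(s)|$ for every $(u,r)\in\Lambda(y)$. So it is bounded on compact sets.

Let $\Gamma$ be the group of increasing homeomorphisms of $[0,1]$. Composition on the right with an element of $\Gamma$ preserves uniform distances.

**Lemma 1.** *Every path has a representation. For any fixed $\lambda\in\Lambda(x)$ and $\lambda'\in\Lambda(y)$,*
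$$d_q(x,y)=\inf_{h\in\Gamma}\|\lambda-\lambda'\circ h\|.$$

*Proof.* The path $x$ has countably many jump times $t_j$; in the vector case, each is a jump time of some $x(\phi_k)$. Put $\tau(t)=t+\sum_{t_j\le t}2^{-j}$. The intervals $[\tau(t-),\tau(t)]$ partition $[0,\tau(T)]$. Map each one affinely onto $[x_{t-},x_t]\times\{t\}$. After rescaling, this is an increasing bijection $\eta$ from $[0,1]$ onto the graph. It is continuous because $x$ is càdlàg.

Every representation of $x$ has the form $\eta\circ g$ with $g$ a nondecreasing surjection. Such a $g$ is the uniform limit of $(1-\delta)g+\delta\,\mathrm{id}\in\Gamma$ as $\delta\downarrow0$. So the orbit $\eta\circ\Gamma$ is dense in $\Lambda(x)$. Since $\Gamma$ is a group of isometries, every orbit in $\Lambda(x)$ is then dense. The same holds for $y$, so
$$d_q(x,y)=\inf_{g,h\in\Gamma}\|\lambda\circ g-\lambda'\circ h\|=\inf_{g,h\in\Gamma}\|\lambda-\lambda'\circ h\circ g^{-1}\|.\qquad\square$$

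**Lemma 2.** *Let $\lambda=(u,r):[0,1]\to E_{-p}\times[0,T]$ be continuous. If every $\lambda^{\phi_k}$ represents a path in $D_{\mathbb R}$, then $\lambda$ represents a path in $D_{E_{-p}}$.*

*Proof.* The function $r$ is nondecreasing and onto. Write $r^{-1}(t)=[a_t,b_t]$ and set $x_t=u(b_t)$. The map $t\mapsto b_t$ is right-continuous with left limits $a_t$. Hence $x$ is càdlàg and $x_{t-}=u(a_t)$. This identity also holds at $t=0$, because every $u(\phi_k)$ is constant on $[a_0,b_0]$.

On $[a_t,b_t]$ every $u(\phi_k)$ is monotone. By density, so is $u(\phi)$ for every $\phi\in E_p$. Thus, for $a_t\le s\le s'\le b_t$, no continuous linear functional strictly separates $u(s)$ from the segment $[u(a_t),u(s')]$. So $u(s)$ lies on that segment.

The case $s'=b_t$ shows that $u$ maps $[a_t,b_t]$ into $[x_{t-},x_t]$. The general case shows that it does so in order, and by continuity it is onto. Hence $\lambda\in\Lambda(x)$. $\square$

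## 4. Averaging the time changes

By a *ball* we mean a set $K=\{f\in E':\|f\|_{-n}\le c\}$. Given such a ball, put $H=E_{-p(n)}$. The inclusion $E_{-n}\to H$ is the adjoint of a Hilbert–Schmidt map, so $K$ is a compact convex subset of $H$.

It follows that $H$ and $E'$ induce the same topology on $K$. So the set $D(K)$ of $K$-valued càdlàg paths is a subset of both $D_H$ and $D_{E'}$. It also follows that the continuous injection
$$K\to\mathbb R^{\mathbb N},\qquad f\mapsto(f(\phi_k))_k \tag{1}$$
has a uniformly continuous inverse on its image.

Define $\Pi:D_{E'}\to D_{\mathbb R}^{\mathbb N}$ by $\Pi x=(x(\phi_k))_k$. This map is continuous and injective, so $D_{E'}$ is Hausdorff.

**Proposition 3.** *For every ball $K$, the map $\Pi$ is a homeomorphism of $D(K)$ onto a closed subset of $D_{\mathbb R}^{\mathbb N}$. This holds whether $D(K)$ carries the topology of $D_H$ or that of $D_{E'}$.*

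*Proof.* The topology of $D_H$ is the finer one, so it suffices to show that $\Pi$ is a closed map on $D(K)$ for that topology. Let $x^j\in D(K)$ satisfy $x^j(\phi_k)\to y^k$ in $D_{\mathbb R}$ for every $k$. We must find a subsequence that converges in $D_H$ to an element of $D(K)$.

Choose $\lambda_j=(u_j,r_j)\in\Lambda(x^j)$ and $\eta_k\in\Lambda(y^k)$. By Lemma 1 there are $h_{jk}\in\Gamma$ such that, for every $k$,
$$\|\lambda_j^{\phi_k}-\eta_k\circ h_{jk}\|\to0\qquad(j\to\infty). \tag{2}$$
The average $h_j=\sum_{k\ge1}2^{-k}h_{jk}$ again lies in $\Gamma$. Replace $\lambda_j$ by $\lambda_j\circ h_j^{-1}$ and each $h_{jk}$ by $h_{jk}\circ h_j^{-1}$. Then (2) is unchanged, and now
$$\sum_{k\ge1}2^{-k}h_{jk}=\mathrm{id}.$$
All the terms are increasing, so **$h_{jk}$ is $2^k$-Lipschitz for every $j$**.

By Arzelà–Ascoli and a diagonal argument, pass to a subsequence along which $h_{jk}\to g_k$ uniformly for every $k$. Each $g_k$ is a nondecreasing surjection of $[0,1]$. By (2),
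$$\lambda_j^{\phi_k}\to\eta_k\circ g_k\in\Lambda(y^k)\quad\text{uniformly, for every }k.$$

The $u_j$ take values in $K$, by convexity. Since (1) has a uniformly continuous inverse, they are uniformly Cauchy in $H$. So $\lambda_j$ converges uniformly to a continuous curve $\lambda$ in $K\times[0,T]$, and $\lambda^{\phi_k}\in\Lambda(y^k)$ for all $k$. By Lemma 2, $\lambda$ represents some $x\in D(K)$. The distance from $x^j$ to $x$ in $D_H$ is at most $\|\lambda_j-\lambda\|$, which tends to $0$. $\square$

## 5. One random test function

Put $S_\phi(x)=\sup_t|x_t(\phi)|$, and let $\mathcal C$ be the σ-field on $D_{E'}$ generated by the maps $x\mapsto x_t(\phi)$. By (S1), every set in $\mathcal C$ is Borel. By right-continuity, suprema over $t$ may be taken over the rational times and $T$. For the ball $K=\{\|f\|_{-n}\le c\}$ we therefore have
$$D(K)=\bigcap_k\{S_{\phi_k}\le c\|\phi_k\|_n\}\in\mathcal C.$$

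**Lemma 4.** *Let $\mathcal M$ be a family of probability measures on $\mathcal C$ such that*
$$\lim_{R\to\infty}\ \sup_{\mu\in\mathcal M}\mu(S_\phi>R)=0\qquad\text{for every }\phi\in E. \tag{3}$$
*Then for every $\varepsilon>0$ there is a ball $K$ with $\mu(D(K))\ge1-\varepsilon$ for all $\mu\in\mathcal M$.*

*Proof.* For each $n\ge1$, apply Gram–Schmidt to $(\phi_k)$ in $E_{p(n)}$. By the Hilbert–Schmidt property, we can multiply the resulting basis by a constant $c_n>0$ to obtain vectors $\psi_{ni}\in E$ with
$$\sum_i\|\psi_{ni}\|_n^2\le4^{-n}.$$
Their span is dense in $E$, so $\sum_if(\psi_{ni})^2=c_n^2\|f\|_{-p(n)}^2\in[0,\infty]$ for every $f\in E'$. In particular, $\{f:\sum_if(\psi_{ni})^2\le n^2\}$ is a ball.

Suppose the conclusion fails for some $\varepsilon$. Then for each $n$ there is $\mu_n\in\mathcal M$ and, by monotone convergence, a finite $m_n$ such that
$$\mu_n(A_n)>\varepsilon,\qquad A_n=\Big\{x:\ \sum_{i\le m_n}x_t(\psi_{ni})^2>n^2\text{ for some }t\Big\}.$$
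Take independent standard normal variables $\xi_{ni}$ and set
$$G=\sum_{n\ge1}G_n,\qquad G_n=\sum_{i\le m_n}\xi_{ni}\psi_{ni}.$$
We have $\mathbb E\|G_n\|_n^2\le4^{-n}$, so $\sum_n\|G_n\|_n<\infty$ almost surely. The norms increase and $E$ is complete, so the series converges in $E$ almost surely.

For $f\in E'$, the variable $f(G)$ is centred normal with variance $\sum_n\sum_{i\le m_n}f(\psi_{ni})^2$. So if $x\in A_n$, some $x_t(G)$ has standard deviation greater than $n$, and
$$\mathbb P(S_G(x)>n)\ge\mathbb P(|\xi_{11}|>1)>\tfrac14.$$
The series shows that $x_t(G)$, and hence $S_G(x)$, is jointly measurable in $x$ and $(\xi_{ni})$. By Fubini,
$$\mathbb E\big[\mu_n(S_G>n)\big]\ge\varepsilon/4\qquad\text{for every }n.$$
But (3), applied with $\phi=G$, gives $\mu_n(S_G>n)\to0$ almost surely. This contradicts bounded convergence. $\square$

## 6. Proof of the theorem

For a ball $K$ and compact sets $C_k\subset D_{\mathbb R}$, consider
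$$L=\{x\in D(K):\ x(\phi_k)\in C_k\text{ for all }k\}. \tag{4}$$
By Proposition 3, $L$ is homeomorphic to a closed subset of $\prod_kC_k$. So $L$ is compact and metrisable, both in $D_H$ and in $D_{E'}$.

**Proof of (A).** The implications (iii)⇒(i)⇒(ii) follow from continuity of the inclusions and projections. Assume (ii). Each $S_\phi$ is then bounded on $A$. Lemma 4, applied to $\{\delta_x:x\in A\}$ with $\varepsilon=1/2$, gives a ball $K$ with $A\subset D(K)$. Taking $C_k=\overline{\pi^{\phi_k}(A)}$ in (4), we get $A\subset L$. This proves (iii).

If $A$ is also closed in $D_{E'}$, it is a closed subset of $L$, and so it is compact in both spaces. Compact subsets of $D_{E'}$ are closed, so this gives the assertions about "compact" in Section 1. $\square$

**Proof of (B).** Continuous images of a tight family are tight. Conversely, suppose all the projected families are tight, and let $\varepsilon>0$. Then (3) holds, so Lemma 4 gives a ball $K$ with $\mu(D(K))\ge1-\varepsilon$ for all $\mu\in\mathcal M$. Choose compact sets $C_k$ with $\mu(x(\phi_k)\notin C_k)\le2^{-k}\varepsilon$ for all $\mu\in\mathcal M$. The compact set (4) then has $\mu(L)\ge1-2\varepsilon$ for all $\mu\in\mathcal M$. Thus $\mathcal M$ is tight.

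For relative compactness, let $\mathcal M$ be tight. We have just shown that there are compact metrisable sets $L_j$, $j\ge1$, with $\mu(L_j)\ge1-2^{-j}$ for all $\mu\in\mathcal M$. The set $M_j$ of positive measures on $L_j$ of mass at most $2^{1-j}$ is compact and metrisable for weak convergence. Hence so is
$$Q=\Big\{(\nu_j)\in\prod_jM_j:\ \sum_j\nu_j(L_j)=1\Big\}.$$
The map $(\nu_j)\mapsto\sum_j\nu_j$ is weakly continuous on $Q$, because $\sum_j\int F\,d\nu_j$ converges uniformly for each bounded continuous $F$. Its image is therefore compact and sequentially compact. The image contains every $\mu\in\mathcal M$: take $\nu_j$ to be the restriction of $\mu$ to $L_j\setminus\bigcup_{i<j}L_i$. $\square$

**Proof of (C).** First, $\mathcal C$ is the whole Borel σ-field. Lemma 4 for a single Dirac mass shows that $D_{E'}=\bigcup_mD(K_m)$, where $K_m=\{\|f\|_{-m}\le m\}$. If $U\subset D_{E'}$ is open, Proposition 3 gives $U\cap D(K_m)=\Pi^{-1}(V_m)\cap D(K_m)$ for some open $V_m\subset D_{\mathbb R}^{\mathbb N}$. This set lies in $\mathcal C$ by (S1), so $U\in\mathcal C$.

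By (B), it suffices to show that the weak limit $\nu$ of any convergent subsequence equals $\mu$. Put
$$J=(\operatorname{cont}(\mu)\cap\operatorname{cont}(\nu))\cup\{T\}.$$
By (S2), applied to each $x(\phi_k)$, the complement of $J$ is countable. Push the measures forward to the metric space $D_{\mathbb R}^l$ by the continuous map $(\pi^{\psi_1},\dots,\pi^{\psi_l})$. Then (S2), the continuous mapping theorem and the hypothesis show that $(x_{t_i}(\psi_i))_{i\le l}$ has the same law under $\nu$ and $\mu$ whenever all $t_i\in J$. Since $J$ is dense and contains $T$, right-continuity extends this to all times. So $\nu=\mu$ on $\mathcal C$, and hence on all Borel sets. $\square$
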